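\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\p{\partial}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\ii{\sqrt{-1}}
\def\tb{\bar\theta}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\CC{\mathcal C}
\def\Glu{\mathrm{Glu}}

\begin{document}
\begin{center}
{\LARGE\bf The Optimal Decay and Logarithmic Expansion\\[4pt] of Gluing Maps for $J$-Holomorphic Curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the gluing map is a smooth function of $\lambda$ and $\lambda\log|\lambda|$, where $\lambda=e^{-2r-\ii\tau}$ is the gluing parameter. Away from the nodes, all its derivatives in $(r,\tau)$ are therefore $O(re^{-2r})$. This rate is optimal, because the coefficient of the first logarithm is given by the Nijenhuis tensor.
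\end{abstract}

\section{Introduction and Preliminary}

When a node of a $J$-holomorphic curve is replaced by a neck of length $2r$, one needs to know how the glued curve varies with $r$. Li and Sheng \cite{LS} bounded the $r$-derivative of the gluing map by $Ce^{-(\mathfrak c-5\alpha)r/4}$, where $\mathfrak c<1$ and $\alpha$ is a small Sobolev weight. The best rate known to us is that of Parker \cite{P}, who obtained $e^{-2\delta r}$ for every $\delta<1$ and for derivatives of all orders. Here we find the exact rate, which is $re^{-2r}$, and the complete form of the dependence on the gluing parameters. We allow any number of nodes, but only closed curves.

\subsection{$J$-holomorphic maps from nodal Riemann surfaces}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2m$ with a smooth tame almost complex structure $J$. We embed $M$ in a Euclidean space in order to subtract maps. The Nijenhuis tensor is
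$$N_J(V,W)=[JV,JW]-J[JV,W]-J[V,JW]-[V,W].$$

Let $\Sigma$ be a closed nodal Riemann surface with nodes $q_1,\dots,q_e$. On the two branches at $q_i$ choose centred holomorphic coordinates $x_i,y_i$, defined on small disjoint discs $\{|x_i|\le6\}$ and $\{|y_i|\le 6\}$. For small $\lambda\in\C^e$, the surface $\Sigma_\lambda$ is obtained by replacing each pair of discs by the neck $\{x_iy_i=\lambda_i,\ |x_i|,|y_i|\le6\}$. We write
$$\lambda_i=e^{-2r_i-\ii\tau_i},\qquad \mu_i=\lambda_i\log|\lambda_i|,$$
so $r_i$ is normalized as in \cite{LS}. When $\lambda_i=0$, both $\mu_i$ and $\lambda_i\log|x_i|$ mean $0$. Rescaling $x_i,y_i$ changes $(\lambda_i,\mu_i)$ by a linear isomorphism, so we may shrink the discs freely.

Let $S\subset\Sigma$ be the complement of the discs $\{|x_i|<2\}$ and $\{|y_i|<2\}$. It is a subset of every $\Sigma_\lambda$. Let $j_a$ be a smooth family of complex structures on $\Sigma$, with $a$ in an open set $\mathbf A$ of a Euclidean space, which does not vary on the discs of radius $6$.

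\subsection{Local regularization}

Fix $k\ge3$ and write $H^k=W^{k,2}$. On $\Sigma$, maps and vector fields of class $H^k$ are required to be continuous at the nodes. As in \cite{LS}, we consider the equation
\begin{equation}\label{eq}
\mathcal S(\kappa,a,v):=\bar\p_{j_a,J}v+\mathfrak i(\kappa,a,v)=0,\qquad v:\Sigma_\lambda\to M .
\end{equation}
Here $\kappa$ lies in a finite dimensional vector space $K$, possibly zero. The term $\mathfrak i(\kappa,a,v)$ is a $(0,1)$-form of class $H^{k-1}$ with values in $v^*TM$. It vanishes on the necks and depends smoothly on $\kappa$, $a$ and the restriction of $v\in H^k$ to the complement of the necks.

\medskip\noindent{\bf Assumption $(*)$.} The map $u:\Sigma\to M$ is smooth on each component, $\mathcal S(\kappa_o,a_o,u)=0$, and the linearization $D:K\times H^k(\Sigma,u^*TM)\to H^{k-1}$ of $\mathcal S$ in $(\kappa,v)$ is onto.

\medskip
By elliptic regularity, the surjectivity assumed in \cite[Theorem 1.1]{LS} implies that of $D$. By unique continuation, an element of $\ker D$ is determined by its $K$-component and its restriction to $S$. So we can fix a bounded linear map $\ell:K\times H^k(S)\to\R^{n_0}$ whose restriction to $\ker D$ is an isomorphism. Any such map will do.

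We call a solution on $\Sigma_\lambda$ \emph{close to} $(\kappa_o,u)$ if $(\kappa,v|_S)$ lies in a fixed small neighbourhood of $(\kappa_o,u|_S)$ in $K\times H^k(S)$, and the energy of $v$ on each neck is less than a small constant $\hbar$, chosen in \S4.

\subsection{Main results}

\begin{theorem}\label{main}
Assume $(*)$ and take the discs small enough. For each $(a,\zeta,\lambda)$ near $(a_o,0,0)$, equation \eqref{eq} has exactly one solution $(\kappa,v)=\Glu(a,\zeta,\lambda)$ which is close to $(\kappa_o,u)$ and satisfies $\ell(\kappa-\kappa_o,v-u)=\zeta$. There are maps $G$, with values in $K\times H^k(S,M)$, and $U_i$, with values in $M$, which are $C^\infty$ in all their arguments, such that
\begin{align}
(\kappa,v|_S)&=G(a,\zeta,\lambda,\mu),\label{G}\\
v&=U_i(a,\zeta,\lambda,\mu;\,x_i,\,y_i,\,\lambda_i\log|x_i|)\qquad\text{where }|x_i|,|y_i|\le3.\label{Ui}
\end{align}
\end{theorem}

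Taylor's formula for $G$ gives an expansion to all orders in $\lambda_i,\bar\lambda_i,\lambda_i\log|\lambda_i|,\bar\lambda_i\log|\lambda_i|$, which may be differentiated term by term. In particular we have the following estimates.

\begin{corollary}\label{decay}
Let $\mathcal D$ be any monomial in $\p_{r_i},\p_{\tau_i},\p_a,\p_\zeta$. Let $I$ be the set of those $i$ for which $\p_{r_i}$ or $\p_{\tau_i}$ occurs in $\mathcal D$. Then
\begin{equation}\label{est}
\|\mathcal D\,\Glu\|_{K\times H^k(S)}\le C_{\mathcal D}\prod_{i\in I}r_i\,e^{-2r_i}.
\end{equation}
On the part $|x_i|,|y_i|\le3$ of the $i$-th neck, differentiate at fixed $x_i=e^{-s-\ii t}$. Then $\p_s^{l}\p_t^{l'}\mathcal Dv$ satisfies the same bound pointwise, with the factor $r_ie^{-2r_i}$ replaced by $(r_i+e^{s})e^{-2r_i}$ if $i\in I$. The same holds with $x_i$ and $y_i$ exchanged.
\end{corollary}

One would like to drop the logarithm and have smoothness in $\lambda$. The next theorem identifies the obstruction. Put
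$$\nu_i=N_J\big(du(\p_{\mathrm{Re}\,x_i}),\,du(\p_{\mathrm{Re}\,y_i})\big)\in T_{u(q_i)}M .$$

\begin{theorem}\label{log}
For $z\in\C$ let $h_i(z)=\p_{\mu_i}G(a_o,0,0,0)z$. Then $h_i(z)$ extends to the normalization of $\Sigma$ as the unique solution of $Dh=0$, $\ell h=0$ which is continuous at the nodes other than $q_i$ and satisfies
\begin{equation}\label{jump}
h|_{y_i=0}-h|_{x_i=0}=\tfrac12\,\bar z\,\nu_i .
\end{equation}
At $a=a_o$, $\zeta=0$ and $\lambda_j=0$ for $j\neq i$, we have $\p_{r_i}\Glu=4r_i\,h_i(\lambda_i)+O(e^{-2r_i})$ on $S$. If $\nu_i\ne0$, the norm of this derivative lies between two positive multiples of $r_ie^{-2r_i}$ for large $r_i$.
\end{theorem}

The logarithm cannot be removed by other choices in the construction.

\begin{corollary}\label{sharp}
Suppose that there is one node and that $\nu_1\neq0$. Then the following hold near $(a_o,\kappa_o,u)$.
\begin{itemize}
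\item[(1)] In $\mathbf A\times K\times H^k(S)$, the distance from a solution on $\Sigma_\lambda$ to the set of solutions on $\Sigma$ lies between two positive multiples of $|\lambda\log|\lambda||$. Hence no gluing map, however constructed, has $r$-derivative $o(re^{-2r})$ on $S$.
\item[(2)] The set of all $(\lambda,a,\kappa,v|_S)$ coming from solutions is a $C^1$ submanifold of $\C\times\mathbf A\times K\times H^k(S)$. It is not a $C^{1,\varepsilon}$ submanifold for any $\varepsilon>0$.
\item[(3)] For a suitable second choice $\ell'$ of $\ell$, the coordinate change between the two gluing maps is not Lipschitz in $\lambda$.
\end{itemize}
This situation occurs with $K=0$ for a pair of lines in $\C P^2$, with $J$ arbitrarily close to the standard structure. With a suitable $K$ it occurs for every non-integrable $J$ on every $M$. Thus $J$ is integrable if and only if all the maps $\Glu|_S$ are Lipschitz in $\lambda$, and in that case they are smooth in $\lambda$.
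\end{corollary}

The gluing map of \cite{LS} parametrizes the same solutions by a slice which depends on $r$. The quantity estimated there is a vector field along a preglued map, so it also contains the error made in cutting off $u$. For that quantity too we obtain the best exponent.

\begin{theorem}\label{LSthm}
In the setting and notation of \cite[Theorem 1.1]{LS}, recalled in \S6, for small $(\kappa,\zeta)$ in the kernel and large $r$,
$$\Big\|\frac{\p}{\p r}\big(I_r^*+Q^*_{(\kappa_o,b_{(r)})}\circ f_{(r)}\circ I_r\big)(\kappa,\zeta)\Big\|_{k-1,2,\alpha}\le Ce^{-(1-\alpha)r/2}.$$
The exponent cannot be increased if $du\ne0$ on some branch at the node and the cutoff $\beta$ used for pregluing is less than $1$ on $(-\infty,1)$.
\end{theorem}

Let us compare with earlier work. Castellano \cite{C} proved a $C^1$ gluing theorem in genus zero, with a reparametrized gluing parameter. Fukaya, Oh, Ohta and Ono \cite{FOOO} proved exponential decay of all derivatives, at a small rate, and deduced smoothness in $1/r$. In their introduction they say that smoothness in the algebraic parameter is likely to fail for non-integrable $J$. Corollary \ref{sharp} proves such a failure for interior nodes. Parker's regularity class $C^{\infty,\underline1}$ in \cite{P} gives \eqref{est} with factors $e^{-2\delta r_i}$, $\delta<1$, and Theorem \ref{log} shows that the endpoint $\delta=1$ is false. For integrable $J$, smoothness is known from Robbin, Ruan and Salamon \cite{RRS}.

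Several ideas below are borrowed. Slices defined away from the nodes appear in \cite{Pa,P}. Separating a local problem on the neck from a problem on a fixed surface is in the spirit of the Hardy decompositions of \cite{RRS}. Constructing a formal solution and summing it by Borel's lemma is a standard way to prove polyhomogeneity; Melrose and Zhu \cite{MZ} obtained logarithmic expansions for the hyperbolic metrics on the same family of surfaces.

\section{Some estimates on the neck}

In \S\S2--3 we work at one node and drop its index. A map on a ball of a Banach space is called \emph{boundedly smooth} if it is $C^\infty$ and each derivative is bounded.

\subsection{The equation and the function spaces}

Choose a chart $z\in\C^m$ of $M$ centred at $u(q)$ with $J(0)=\ii$. Near $0$ there is a smooth complex matrix $A(z)$, with $A(0)=0$, such that the $\C^m$-valued form $\vartheta=dz+A(z)d\bar z$ is complex linear for $J$. Put
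$$C_\lambda=\{xy=\lambda\}\subset\C^2,\qquad \tb=\bar x\p_{\bar x}-\bar y\p_{\bar y},\qquad \F(w)=\tb w+A(w)\,\tb\bar w .$$
The field $\tb$ is tangent to each $C_\lambda$ and of type $(0,1)$. So a map $w$ from $C_\lambda$ to the chart is $J$-holomorphic exactly when $\F(w)=0$.

For $\lambda\ne0$, the coordinate $x=e^{-s-\ii t}$ identifies $C_\lambda$ with $\R\times\R/2\pi\mathbb Z$, and $\tb=-\frac12(\p_s+\ii\p_t)$. Define Banach spaces $Y$ and $X$ by the translation invariant norms
$$\|f\|_Y=\int_\R\|f\|_{H^{k-1}([s,s+1]\times S^1)}\,ds,\qquad \|w\|_X=\sup|w|+\|dw\|_Y .$$
We use the same norms on half cylinders. Elements of $X$ have limits at both ends. The curve $C_0$ minus the origin consists of two cylinders; we put $Y(C_0)=Y\oplus Y$, and $X(C_0)$ is the space of pairs with the same limit at the origin. In all cases $X^\circ\subset X$ is the subspace of functions with limit $0$ at $x=\infty$.

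Since $k\geq3$, the space $X$ is an algebra and $Y$ is an $X$-module. Composition with a smooth function is boundedly smooth on bounded subsets of $X$. Hence $\F$ is boundedly smooth from a small ball of $X^\circ$ to $Y$, with bounds independent of $\lambda$.

\begin{lemma}\label{ift}
There are $\delta,C>0$, independent of $\lambda$, such that for $w,w'$ in the $\delta$-ball of $X^\circ(C_\lambda)$,
$$\|d\F(w)^{-1}\|\le C,\qquad \|w-w'\|_X\le C\|\F(w)-\F(w')\|_Y .$$
The inverse $\F^{-1}$ is boundedly smooth on a ball about $0$ in $Y$, with radius and bounds independent of $\lambda$.
\end{lemma}

\begin{proof}
We have $\F(0)=0$ and $d\F(0)=\tb$. By the inverse function theorem it suffices to show that $\tb:X^\circ\to Y$ is an isomorphism. This involves only two operators, one for $\lambda\ne0$ and one for $\lambda=0$.

Injectivity is Liouville's theorem. In Fourier modes, $\tb w=f$ reads $w_n'-nw_n=-2f_n$. For $n=0$ integrate from $s=-\infty$. For $n\ne0$ use the decaying Green function, which is bounded by $e^{-|s|}$. The sum $w^\perp$ of the nonzero modes then satisfies
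$$\|w^\perp(s)\|_{L^2(S^1)}\le 2\int e^{-|s-s'|}\|f(s')\|_{L^2(S^1)}\,ds'.$$
Interior elliptic estimates give $\|w\|_X\le C\|f\|_Y$. On $C_0$, solve on each branch and add a constant on the $y$-branch.
\end{proof}

\subsection{Solutions with data near the ends}

From now on $|\lambda|\le\frac14$. Let $\mathcal H\subset Y(C_0)$ be the closed subspace of functions supported in $\{4\le|x|\le5\}\cup\{4\le|y|\le5\}$. Using the coordinates $x$ and $y$, we regard $\mathcal H$ as a subspace of every $Y(C_\lambda)$. For $\eta$ in a small ball $B\subset\mathcal H$ about $0$, put
$$w_{\eta,\lambda}=\F^{-1}(\eta)\in X^\circ(C_\lambda).$$
This map is $J$-holomorphic in the bidisc $\Delta=\{|x|,|y|<4\}$.

\begin{lemma}\label{rough}
Let $\rho<4$ and let $B$ be small.
\begin{itemize}
\item[(a)] On each branch, $w_{\eta,0}$ is a boundedly smooth function of $(\eta,x)$, respectively $(\eta,y)$, on the disc of radius $\rho$.
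\item[(b)] For $xy\neq0$ and $|x|,|y|\le\rho$, the function $w_{\eta,xy}(x,y)$ is smooth in $(\eta,x,y)$. Each derivative of order $n$ is $O(|xy|^{-n})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The space $X(C_0)$ maps continuously to $W^{1,2}\cap C^0$ of each disc. Apply removal of singularities \cite[Theorem 4.1.2]{MS} and Lemma \ref{reg}.

(b) Fix $\lambda_0\ne0$ and let $\lambda=\lambda_0e^{-\sigma}$ with $\sigma\in\C$ small. Take a smooth function $b$ with $b(s)=0$ for $s\le0$ and $b(s)=1$ for $s\ge1$. The map $s+\ii t\mapsto s+\ii t+\sigma b(s)$ is a diffeomorphism $C_{\lambda_0}\to C_\lambda$. It preserves $x$ where $|x|\ge1$ and preserves $y$ where $|y|\ge1$. It pulls $\tb$ back to a field which differs from $\tb$ only for $0\le s\le1$, depends smoothly on $\sigma$, and is independent of $\lambda_0$.

The pull-back of $w_{\eta,\lambda}$ solves $\F=\eta$ with this field in place of $\tb$. By Lemma \ref{ift} and the implicit function theorem, it is boundedly smooth in $(\eta,\sigma)$ with values in $X$, uniformly in $\lambda_0$. Apply Lemma \ref{reg} on discs of a fixed size in the cylinder. It shows that all derivatives of $w$ in $(\eta,\log x,\log y)$ are bounded. Since $|x|,|y|\ge|\lambda|/4$, the claim follows.
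\end{proof}

\section{Gluing expansions on the neck}

The aim of this section is the following local form of Theorem \ref{main}.

\begin{theorem}\label{local}
For $B$ small, there is a boundedly smooth function $U(\eta;x,y,p,\mu)$, defined for $\eta\in B$, $|x|,|y|\le3$ and $p,\mu\in\C$, such that for $|\lambda|\le\frac18$ and $xy=\lambda$,
$$w_{\eta,\lambda}(x,y)=U(\eta;\,x,\,y,\,\lambda\log|x|,\,\lambda\log|\lambda|).$$
\end{theorem}

\subsection{Two classes of functions}

Let $\CC$ be the algebra of functions of $(\eta,x,y)\in B\times\Delta$ which are boundedly smooth on $B\times\Delta'$ for each $\Delta'\Subset\Delta$. We use the same notation for vector and matrix valued functions. Put $s=-\log|x|$ and $T=-\log|\lambda|$. We compute in the polynomial ring $\CC[s,T]$, where $\tb s=-\frac12$ and $\tb T=0$. Consider the eight \emph{generators}
$$g_1,\dots,g_4=xy,\ \bar x\bar y,\ x\bar y,\ \bar xy;\qquad g_5,\dots,g_8=\lambda s,\ \bar\lambda s,\ \lambda T,\ \bar\lambda T .$$
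Let $\A_n$ be the $\CC$-module spanned by the products of $n$ generators. Put
$$\B_n=\bar x\A_n+\bar y\A_n+\sum_{j\le4}g_j\A_{n-1},\qquad \A_{-1}=0 .$$
Directly from the definitions,
\begin{equation}\label{alg}
\overline{\A_n}=\A_n,\qquad \A_n\A_{n'}\subset\A_{n+n'},\qquad \A_n\B_{n'}\subset\B_{n+n'},\qquad \tb\A_n\subset\B_n\subset\A_n .
\end{equation}
Taylor's formula, applied in $x$ and then in $y$, gives
\begin{equation}\label{had}
f\in\CC,\quad f|_{xy=0}=0\quad\Longrightarrow\quad f\in\sum_{j\le4}g_j\CC\subset\B_1 .
\end{equation}

Next we include the ends $E_1=\{|x|\ge1\}$ and $E_2=\{|y|\ge1\}$ of $C_\lambda$. We parametrize them by $x$ and $y$ respectively, so they do not depend on $\lambda$. Let $\Pi_n$ be a basis of the real vector space spanned by the real and imaginary parts of the functions $\lambda^c\bar\lambda^dT^l$ with $c+d=n$ and $l\le n$.

Consider a family of functions on $C_\lambda$, depending on $\eta\in B$ and $0<|\lambda|\le\frac14$. We say that it belongs to $\A_n^X$ if:
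\begin{itemize}
\item in $\Delta$ it is given by an element of $\A_n$;
\item on each end $E_i$ it has the form $\sum_{\pi\in\Pi_n}\pi\,w_\pi$, where $w_\pi:B\to X(E_i)$ is boundedly smooth and, for $i=1$, has limit $0$ at $x=\infty$.
\end{itemize}
Define $\B_n^Y$ in the same way, using $\B_n$ and $Y(E_i)$. Every $(s,t)$-derivative of a generator is $O(|\lambda|T)$ on the neck, and the neck has length $O(T)$. Hence for $n\ge1$,
\begin{equation}\label{size}
\|w\|_X\le C(|\lambda|T^2)^n\quad(w\in\A_n^X),\qquad \|f\|_Y\le C(|\lambda|T^2)^n\quad(f\in\B_n^Y).
\end{equation}

Fix a cutoff $\varphi$ on $\C$ which equals $1$ on $\{|x|\le\frac12\}$ and is supported in $\{|x|<1\}$. For $w\in X^\circ(C_0)$ put
$$\widehat w(x,y)=w(0,0)+\varphi(y)\big(w(x,0)-w(0,0)\big)+\varphi(x)\big(w(0,y)-w(0,0)\big).$$
Then $\widehat w$ agrees with $w$ on $C_0$ and on both ends of $C_\lambda$, and $\|\widehat w\|_{X(C_\lambda)}\le C\|w\|_{X(C_0)}$.

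Put $w_0=\widehat{w_{\eta,0}}$. By Lemma \ref{rough}(a) it belongs to $\A_0^X$. We shrink $B$ so that $\|w_0\|_X<\delta/2$. The error $e_1=\F(w_0)-\eta$ vanishes on the ends, so $e_1\in\B_1^Y$ by \eqref{had}.

\subsection{The linearized equation}

Let $L=d\F(w_0)$, that is,
$$Lw=\tb w+A(w_0)\,\tb\bar w+(dA(w_0)w)\,\tb\bar w_0 .$$
By \eqref{alg}, $L$ maps $\A_n^X$ to $\B_n^Y$. On $C_0$ and on the ends it agrees with the isomorphism $L_0=d\F(w_{\eta,0})$. It commutes with multiplication by the real functions $\pi\in\Pi_n$.

\begin{lemma}\label{key}
Let $n\ge1$ and $f\in\B_n^Y$. There is $w\in\A_n^X$ with $Lw-f\in\B_{n+1}^Y$.
\end{lemma}

\begin{proof}
{\bf Step 1. Formal solution at the node.}
An element of $\CC[s,T]$ has a Taylor series at $x=y=0$ in the monomials $Ms^jT^l$, where $M=x^a\bar x^by^c\bar y^d$. We call $a+b+c+d$ the \emph{degree} and $\min(a+b,c+d)$ the \emph{order} of the monomial. Put
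$$\epsilon(M)=\min(a,c)+\min(b,d).$$
This is the largest number of factors $\lambda,\bar\lambda$ in $M$, and it is at most the order.

Monomials occurring in elements of $\A_n$ have order at least $n$. A monomial of order exactly $n$ is a product of $n$ generators and of powers of $x,\bar x,y,\bar y$ if and only if $j+l\le\epsilon(M)$. Indeed, after removing $j+l$ generators from among $g_5,\dots,g_8$, what remains has order $n-j-l$ and is divisible by that many of $g_1,\dots,g_4$. We call such monomials \emph{admissible}.

We claim that a monomial $Ms^jT^l$ of order $n$ occurring in an element of $\B_n$ is $\tb$ of a combination of admissible monomials with the same $M$. We have
$$\tb(Ms^jT^l)=(b-d)Ms^jT^l-\tfrac j2Ms^{j-1}T^l .$$
If $b\ne d$, the claim follows by induction on $j$. Let $b=d$. By the definition of $\B_n$, the monomial is a product of $j+l$ generators from $g_5,\dots,g_8$ and a monomial $M'$ divisible by $\bar x$, $\bar y$ or $\lambda$. The exponents of $\bar x$ and $\bar y$ in $M'$ are equal, so $M'$ is divisible by $\bar\lambda$ or by $\lambda$. Therefore $j+l+1\le\epsilon(M)$, and $-\frac2{j+1}Ms^{j+1}T^l$ is an admissible primitive. This proves the claim.

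Put $A_0=A(w_0(0,0))$. Then $Lw=\tb(w+A_0\bar w)+L'w$, where $L'$ raises the degree. Since $A_0$ is small, $w\mapsto w+A_0\bar w$ is invertible on the span of the admissible monomials of each degree.

Suppose that $w\in\A_n$ is a polynomial such that $f-Lw$ has no monomials of order $n$ and degree less than $N$. Since $f-Lw\in\B_n$, the claim lets us remove its monomials of order $n$ and degree $N$ by adding admissible monomials of degree $N$ to $w$. Induction on $N$ gives a formal series of admissible monomials, with coefficients boundedly smooth in $\eta$.

Write this series as a finite sum of products of $n$ generators times formal power series in $x,\bar x,y,\bar y$. By Lemma \ref{borel}, these power series are the Taylor series of elements of $\CC$ supported in $\{|x|,|y|\le\frac12\}$. We obtain $w'\in\A_n^X$, vanishing on the ends, such that the Taylor series of $f'=f-Lw'\in\B_n^Y$ has no monomial of order $n$.

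\medskip\noindent{\bf Step 2. The form of the error.}
Write $f'$ as a combination of products of $n$ generators. By \eqref{had}, each coefficient $\gamma\in\CC$ equals $\gamma(x,0)+(\gamma(0,y)-\gamma(0,0))$ modulo $\sum_{j\le4}g_j\CC$. Therefore, in $\Delta$,
\begin{equation}\label{split}
f'=\sum y^c\bar y^ds^jT^l\,\phi_{cdjl}(x)+\sum x^c\bar x^ds^jT^l\,\phi'_{cdjl}(y)+f'',\qquad f''\in\B_{n+1}.
\end{equation}
The sums run over $c+d=n$ and $j+l\le n$. The coefficients lie in $\CC$, with $\phi_{cdjl}=O(|x|^n)$ and $\phi'_{cdjl}=O(|y|^{n+1})$.

All monomials in the Taylor series of the two sums have order exactly $n$. Different terms contribute different monomials, and the monomials of $f''$ have order greater than $n$. By Step 1, all $\phi_{cdjl}$ and $\phi'_{cdjl}$ therefore vanish to infinite order at $0$.

Substitute $y=\lambda/x$ and $s=-\log|x|$ in the first sum. Substitute $x=\lambda/y$ and $s=T+\log|y|$ in the second. The flat coefficients absorb the negative powers and the logarithms of $|x|$ and $|y|$. So, as functions,
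$$f'=\sum_{\pi\in\Pi_n}\pi\,\big(\phi_\pi(x)+\phi'_\pi(y)\big)+f'',$$
where $\phi_\pi,\phi'_\pi\in\CC$ are flat at $0$.

Fix $x$ with $1\le|x|<4$ and let $\lambda\to0$. The terms $\pi\phi'_\pi$ and $f''$ are $O(|\lambda|^{n+1/2})$, and no nonzero combination of $\Pi_n$ is that small. Hence $\phi_\pi$ agrees there with the coefficient of $\pi$ in $f'|_{E_1}$. The same holds for $\phi'_\pi$ and $E_2$. These functions thus patch together to a boundedly smooth map $\Phi_\pi:B\to Y(C_0)$.

\medskip\noindent{\bf Step 3. Solution on the nodal curve.}
Put $z_\pi=L_0^{-1}\Phi_\pi$. This is a boundedly smooth map $B\to X^\circ(C_0)$. On the $x$-disc, divide the equation $L_0z_\pi=\phi_\pi$ by $\bar x$. We get the linearized Cauchy--Riemann equation with the smooth right side $\phi_\pi/\bar x$. Since $z_\pi\in W^{1,2}\cap C^0$, it holds across the origin. The $y$-disc is similar. Lemma \ref{reg} gives $\widehat z_\pi\in\A_0^X$.

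The function $L\widehat z_\pi-\phi_\pi(x)-\phi'_\pi(y)\in\CC$ vanishes on $\{xy=0\}$, so it lies in $\B_1$ by \eqref{had}. Put $w=w'+\sum\pi\widehat z_\pi$. Then $Lw-f$ vanishes on the ends, and in $\Delta$ it equals
$$\sum_\pi\pi\,\big(L\widehat z_\pi-\phi_\pi-\phi'_\pi\big)-f''\in\B_{n+1}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{local}}

We construct $w_n\in\A_n^X$ and $e_{n+1}\in\B^Y_{n+1}$ by induction on $n\ge1$. With a formal parameter $\varepsilon$, write
$$\F\Big(w_0+\sum_{n\ge1}\varepsilon^nw_n\Big)\sim\F(w_0)+\sum_{n\ge1}\varepsilon^n(Lw_n+\Gamma_n).$$
Here $\Gamma_n$ is a combination of terms $d^j\F(w_0)(w_{n_1},\dots,w_{n_j})$ with $j\ge2$ and $n_1+\dots+n_j=n$. In particular it involves only $w_0,\dots,w_{n-1}$. Each term contains a factor $\tb\bar w_i$ with $i\geq0$, so $\Gamma_n\in\B_n^Y$ by \eqref{alg}. By Lemma \ref{key} we can choose $w_n\in\A_n^X$ so that
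$$e_{n+1}:=Lw_n+\Gamma_n+e_n\in\B_{n+1}^Y .$$
Summing, we get $e_1+\sum_{n=1}^N(Lw_n+\Gamma_n)=e_{N+1}$. Taylor's formula for $\F$ and \eqref{size} give
$$\|\F(w_0+\dots+w_N)-\eta\|_Y\le C_N(|\lambda|T^2)^{N+1}$$
for small $\lambda$. By Lemma \ref{ift},
\begin{equation}\label{approx}
\|w_{\eta,\lambda}-(w_0+\dots+w_N)\|_X\le C_N(|\lambda|T^2)^{N+1}.
\end{equation}
After enlarging $C_N$, this holds for all $0<|\lambda|\le\frac14$ and $\eta\in B$.

Put $p=\lambda\log|x|$ and $\mu=\lambda\log|\lambda|$. In $\Delta$ we have $w_n=P_n(\eta,x,y;g)$ with $g=(xy,x\bar y,p,\mu)$, where $P_n$ is a homogeneous polynomial of degree $n$ in $(g,\bar g)$ with coefficients in $\CC$. Regard $g\in\C^4$ as an independent variable and restrict to $|x|,|y|<\frac72$. Lemma \ref{borel} gives a boundedly smooth function $U'(\eta,x,y;g)$ whose Taylor series in $g$ is $\sum_{n\ge0}P_n$. Put
$$R(\eta,x,y)=w_{\eta,\lambda}(x,y)-U'(\eta,x,y;\,xy,\,x\bar y,\,\lambda\log|x|,\,\lambda\log|\lambda|),\qquad\lambda=xy\ne0 .$$
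By \eqref{approx}, $R=O(|\lambda|^N)$ for every $N$. By Lemma \ref{rough}(b), each derivative of $R$ is bounded by a power of $|\lambda|^{-1}$. Shrink $B$ slightly. By Lemma \ref{flat}, $R$ extends by zero to a boundedly smooth function for $|x|,|y|\le3$ and $|xy|\le\frac15$. Multiply $R$ by a cutoff in $xy$ which equals $1$ for $|xy|\le\frac18$, and put
$$U(\eta;x,y,p,\mu)=U'(\eta,x,y;\,xy,\,x\bar y,\,p,\,\mu)+R(\eta,x,y).$$
This has the required property for $\lambda\ne0$. For $\lambda=0$ it gives $w_0|_{C_0}=w_{\eta,0}$, as required. \qed

\section{Estimates of derivatives with respect to the gluing parameters}

We prove Theorem \ref{main} by converting \eqref{eq} into a smooth perturbation of the same equation on the fixed nodal surface $\Sigma$. We omit the index of the node when no confusion can arise.

\subsection{An equivalent equation on $\Sigma$}

Let $\chi$ be a cutoff on $C_\lambda$, a fixed function of $|x|$ on $E_1$ and of $|y|$ on $E_2$. We take $\chi=1$ where $|x|,|y|\le4$, and $\chi=0$ where $|x|\ge5$ or $|y|\ge5$. For a map $v$ near $u$, written in the chart, put
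$$\eta(v)=\F(\chi v)-\chi\F(v)\in\mathcal H .$$
This is a smooth function of $v|_S\in H^k(S)$.

By \cite[Lemmas 4.3.1 and 4.7.3]{MS} and elliptic bootstrapping, a $J$-holomorphic map on a neck with small energy $E$ satisfies
$$|\nabla^lv|\le C_lE^{1/2}(|x|+|y|)^{1/2},\qquad l\ge1,\quad |x|,|y|\le5,$$
in the cylindrical metric. So we can fix $\hbar$ such that $\|\chi v\|_X<\delta$ whenever $E<\hbar$ and $v$ maps the circle $|x|=5$ close enough to $u(q)$. As the discs shrink, $\|\chi u\|_X$ and $\|\eta(u)\|$ tend to $0$. We take the discs so small that $\eta(u)$ lies well inside $B$, and that all the maps in $X^\circ$ below have norm less than $\delta$. We also require that $u$ on the discs, and $w_{\eta,\lambda}$ for $\eta$ near $\eta(u)$, have energy less than $\hbar/2$.

Let $\psi$ be a cutoff on $C_0$ which is $0$ where $|x|,|y|\le1$ and $1$ where $|x|\ge2$ or $|y|\ge2$. Identify the ends of $C_\lambda$ with those of $C_0$ and put
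$$\widetilde w_{\eta,\lambda}=(1-\psi)\,w_{\eta,0}+\psi\,w_{\eta,\lambda}\in X^\circ(C_0).$$
The difference $\F(\widetilde w_{\eta,\lambda})-\eta$ is supported in $\{1\le|x|\le2\}\cup\{1\le|y|\le2\}$. By Theorem \ref{local}, near these two annuli $w_{\eta,\lambda}$ equals
$$U(\eta;\,x,\,\lambda/x,\,\lambda\log|x|,\,\mu)\qquad\text{and}\qquad U(\eta;\,\lambda/y,\,y,\,\mu-\lambda\log|y|,\,\mu)$$
respectively. Both expressions make sense, and are smooth, when $\mu$ is independent of $\lambda$. Insert them in $\F(\widetilde w_{\eta,\lambda})$ and multiply by a cutoff which equals $1$ on the annuli and is supported near them. We get a smooth map $\Theta(\eta,\lambda,\mu)$, with values in smooth functions supported near the annuli, such that
\begin{equation}\label{Theta}
\F(\widetilde w_{\eta,\lambda})=\eta+\Theta(\eta,\lambda,\lambda\log|\lambda|),\qquad \Theta(\eta,0,0)=0 .
\end{equation}

Using $\vartheta$ and the forms $d\bar x/\bar x$ and $-d\bar y/\bar y$, we identify $\C^m$-valued functions on the punctured discs with $(0,1)$-forms, so that $\F(v)$ corresponds to $\bar\p_Jv$. For $\check v\in H^k(\Sigma,M)$ near $u$, and independent parameters $\lambda,\mu\in\C^e$, consider
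\begin{equation}\label{nodal}
\mathcal S(\kappa,a,\check v)=\sum_{i=1}^e\Theta_i\big(\eta_i(\check v),\lambda_i,\mu_i\big).
\end{equation}

\begin{lemma}\label{equiv}
Let $\mu_i=\lambda_i\log|\lambda_i|$ for all $i$, with $\lambda$ small. Solutions $(\kappa,v)$ of \eqref{eq} close to $(\kappa_o,u)$ correspond to solutions $(\kappa,\check v)$ of \eqref{nodal} near $(\kappa_o,u)$. The correspondence is given by $v=\check v$ on $S$, and $v=w_{\eta_i(\check v),\lambda_i}$ where $|x_i|,|y_i|\le4$.
\end{lemma}

\begin{proof}
Let $\check v$ solve \eqref{nodal}, and put $\eta=\eta(\check v)$. Since $\chi=1$ on the support of $\Theta$, we have $\F(\chi\check v)=\eta+\Theta=\F(\widetilde w_{\eta,\lambda})$. Multiplication by $\chi$ is bounded from $H^k$ of the discs to $X^\circ(C_0)$, so $\chi\check v$ lies in the $\delta$-ball. Lemma \ref{ift} gives $\chi\check v=\widetilde w_{\eta,\lambda}$. Hence $\check v=w_{\eta,\lambda}$ on $\{2\le|x|\le4\}$ and $\{2\le|y|\le4\}$. The two formulas for $v$ thus agree on their overlap. They define a solution of \eqref{eq} with energy less than $\hbar$ on each neck.

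Conversely, let $v$ solve \eqref{eq}, and put $\eta=\eta(v)$. Then $\F(\chi v)=\eta$, so $\chi v=w_{\eta,\lambda}$ by Lemma \ref{ift}. Define $\check v=v$ on $S$ and $\check v=\widetilde w_{\eta,\lambda}$ on the discs of radius $4$. By \eqref{Theta}, $\check v$ solves \eqref{nodal}. On the discs of radius $3$, $\widetilde w_{\eta,\lambda}$ depends continuously on $(\eta,\lambda)$ in $H^k$ and equals $u$ at $(\eta(u),0)$. So $\check v$ is near $u$ in $H^k(\Sigma)$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{decay}}

Equation \eqref{nodal}, together with $\ell(\kappa-\kappa_o,\check v-u)=\zeta$, is a smooth equation on a fixed Banach manifold with parameters $(a,\zeta,\lambda,\mu)$. At $\lambda=\mu=0$ the right side of \eqref{nodal} vanishes identically. So the derivative in $(\kappa,\check v)$ at the base point is $(D,\ell)$, which is an isomorphism by $(*)$.

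The implicit function theorem gives a locally unique solution $(\kappa,\check v)$, smooth in $(a,\zeta,\lambda,\mu)$. Put
$$G=(\kappa,\check v|_S),\qquad U_i(a,\zeta,\lambda,\mu;x,y,p)=U\big(\eta_i(\check v);x,y,p,\mu_i\big),$$
where $U$ is the function of Theorem \ref{local} for the node $q_i$. Theorem \ref{main} now follows from Lemma \ref{equiv}.

Every derivative of $\lambda_i$ or $\mu_i$ in $(r_i,\tau_i)$ is $O(r_ie^{-2r_i})$. Apply the chain rule to \eqref{G}. Each term contains at least one such derivative for each $i\in I$, and this gives \eqref{est}. In \eqref{Ui} there are in addition the derivatives of $y_i=\lambda_ie^{s+\ii t}$ and of $\lambda_i\log|x_i|=-\lambda_is$. These are $O(e^{s-2r_i})$ and $O(r_ie^{-2r_i})$ respectively. This proves Corollary \ref{decay}. \qed

\medskip
If $\mathfrak i(\kappa,a,v)$ is given pointwise by a smooth function of $\kappa$, $a$, the point of $\Sigma$ and the value of $v$, then elliptic bootstrapping in \eqref{nodal} lets us replace $H^k(S)$ by $C^l(S)$ for every $l$.

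\section{The logarithmic term}

\subsection{Proof of Theorem \ref{log}}

Put $a=a_o$, $\zeta=0$ and $\lambda_j=0$ for $j\ne i$, and drop the index $i$. Since $\lambda=xy$, formula \eqref{Ui} reads
$$v=V(x,y,p,\mu),\qquad p=\lambda\log|x|=\mu-\lambda\log|y|,$$
with $V$ smooth and $V(x,y,0,0)=u$ on $\{xy=0\}$.

On compact subsets of the complement of the nodes we have
$$(\kappa,v)=(\kappa_o,u)+h(\mu)+O(|\lambda|)\quad\text{in }H^k,$$
where $h$ is real linear in $\mu$ and agrees with $h_i$ on $S$. On the two branches at $q$,
$$h=\p_\mu V(x,0,0,0)\qquad\text{and}\qquad h=(\p_\mu+\p_p)V(0,y,0,0).$$
At another node $q_j$ we have $h=\p_{\mu_i}U_j$, which is continuous.

Insert the expansion in \eqref{eq} and in the condition on $\ell$, divide by $|\mu|$, and let $\lambda\to0$ along rays. Since $|\lambda|=o(|\mu|)$, we get $Dh=0$ and $\ell h=0$. The jump of $h$ at $q$ is the real linear map $P=\p_pV(0)$. The difference of two solutions with the same jump lies in $\ker D\cap\ker\ell=0$, which proves uniqueness.

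To compute $P$, use the chart of \S2.1. Let $\xi=du(\p_{\mathrm{Re}\,x})$ and $\xi'=du(\p_{\mathrm{Re}\,y})$ at the node. Write $dA(0)z=A'(z)+A''(\bar z)$ with $A'$ and $A''$ complex linear. On the torus $|x|=|y|=\rho$,
$$v=\xi x+\xi'y+V_2(x,y)+P(p)+\p_\mu V(0)\mu+O(\rho^3|\log\rho|),$$
where $V_2$ is a quadratic form in $x,\bar x,y,\bar y$. The same holds after applying $\tb$ to $v$ or to $\bar v$. Since $\tb P(p)=\frac12P(\lambda)$, the equation $\F(v)=0$ gives
$$\tb V_2+\tfrac12P(xy)+\big(dA(0)(\xi x+\xi'y)\big)\big(\bar\xi\bar x-\bar\xi'\bar y\big)=O(\rho^3|\log\rho|).$$
The left side is a quadratic form, so it vanishes. The monomials $xy$ and $\bar x\bar y$ do not occur in $\tb V_2$. Comparing their coefficients, we find
\begin{equation}\label{P}
P(z)=2\bar z\,\big(A''(\bar\xi)\bar\xi'-A''(\bar\xi')\bar\xi\big).
\end{equation}

Now extend $\xi,\xi'$ to vector fields and put $Z=\xi+\ii J\xi$ and $Z'=\xi'+\ii J\xi'$. The form $\vartheta$ annihilates $Z$ and $Z'$, so
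$$d\vartheta(Z,Z')=-\vartheta([Z,Z'])=\vartheta(N_J(\xi,\xi')).$$
At the origin $dz(Z)=0$ and $d\bar z(Z)=2\bar\xi$, and likewise for $Z'$. Since $d\vartheta=dA\wedge d\bar z$, we get
\begin{equation}\label{N}
N_J(\xi,\xi')=4\big(A''(\bar\xi)\bar\xi'-A''(\bar\xi')\bar\xi\big).
\end{equation}
Together with \eqref{P} this proves \eqref{jump}.

Finally $\p_r\lambda=-2\lambda$ and $\p_r\mu=(4r-2)\lambda$, so \eqref{G} gives $\p_r\Glu=4r\,h(\lambda)+O(|\lambda|)$. If $h(z)$ vanishes on $S$, then it vanishes on both discs by unique continuation, and hence $\bar z\nu=0$. So $z\mapsto h(z)|_S$ is injective when $\nu\ne0$. \qed

\subsection{Proof of Corollary \ref{sharp}}

The argument just given shows that if $h(z)$ agrees on $S$ with an element of $\ker D$, then $z=0$. Hence the map
$$(a,\zeta,\mu)\longmapsto\big(a,\,G(a,\zeta,0,\mu)\big)$$
has injective differential at $(a_o,0,0)$, and is bi-Lipschitz nearby. The nodal solutions form the image of $\{\mu=0\}$. Replacing $G(a,\zeta,0,\mu)$ by $G(a,\zeta,\lambda,\mu)$ costs $O(|\lambda|)=o(|\mu|)$. This proves the first statement of (1). The second follows by integrating the derivative from $r$ to $\infty$.

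The differential of $\lambda\mapsto\lambda\log|\lambda|$ is $\log|\lambda|\cdot\mathrm{Id}+O(1)$. So the inverse function $\lambda(\mu)$ is $C^1$ near $0$, with $d\lambda(0)=0$. Therefore
$$(a,\zeta,\mu)\longmapsto\big(\lambda(\mu),\,a,\,G(a,\zeta,\lambda(\mu),\mu)\big)$$
is a $C^1$ embedding near the base point. On its image, the linear function $\lambda$ has zero differential at the base point. If the image were $C^{1,\varepsilon}$, we would get $|\lambda|\le C|\mu|^{1+\varepsilon}$ along $a=a_o$, $\zeta=0$, which is false. This proves (2).

For (3), choose $\ell'$ with $\ell'=\ell$ on $\ker D$ and $\ell'h\neq0$. At $a=a_o$, $\zeta=0$, the new coordinate is $\zeta'=\ell'h(\lambda\log|\lambda|)+O(|\lambda|)$, which is not Lipschitz.

For the example, take an affine chart of $\C P^2$ and a compactly supported function $\varphi_0$ equal to $1$ near $0$. Let $J$ have the $(1,0)$-forms
$$dz_1+\varepsilon\varphi_0(z)\,\bar z_1\,d\bar z_2,\qquad dz_2 .$$
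For small $\varepsilon$ it is tame, and the two coordinate lines remain $J$-holomorphic. The operator $D$, with $K=0$, is onto for $\varepsilon=0$ because $T\C P^2$ restricts to $\mathcal O(2)\oplus\mathcal O(1)$ on a line. So it is onto for small $\varepsilon$. By \eqref{N}, $N_J(\mathbf e_1,\mathbf e_2)=4\varepsilon\mathbf e_1\neq0$ at the origin, where $\mathbf e_1,\mathbf e_2$ is the standard basis.

Now let $J$ be any non-integrable structure. By the Newlander--Nirenberg theorem, $N_J(\xi,\xi')\ne0$ at some point. There are $J$-holomorphic discs through that point with derivatives $\xi$ and $\xi'$ at the centre \cite{NW}. After shrinking, extend them to a smooth map $u$ from two spheres joined at a node. Put $\kappa_o=-\bar\p_Ju$, and define $\mathfrak i$ by complex linear parallel transport from $u$ to $v$. Smooth forms vanishing near the node are dense in $L^p$ for $2<p<\infty$. So a finite dimensional space $K\ni\kappa_o$ of such forms makes $D$ onto from $K\times W^{1,p}$ to $L^p$. Elliptic regularity gives $(*)$.

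If $J$ is integrable, use a holomorphic chart, so that $A=0$. Then
$$w_{\eta,\lambda}(x,y)=w_{\eta,0}(x,0)+w_{\eta,0}(0,y)-w_{\eta,0}(0,0).$$
So $U$ can be taken independent of $(p,\mu)$, and then $G$ is independent of $\mu$. \qed

\section{Extension to the gluing map of Li and Sheng}

\subsection{The construction}

We recall what we need from \cite[\S1]{LS}. There is one node, $a=a_o$ and $\tau$ are fixed, and $|s|$ denotes the cylindrical coordinate on either end. Let $\mathcal L^{k-1}$ be the space of $(0,1)$-forms on the punctured surface which are of class $H^{k-1}$ with weight $e^{\alpha|s|}$. Let $\mathcal W^k$ be the space of pairs $(\kappa,h+\hat h_0)$, where $h$ is of class $H^k$ with the same weight and $\hat h_0$ is a vector of $T_{u(q)}M$ cut off to the ends. Let $Q:\mathcal L^{k-1}\to\mathcal W^k$ be the chosen right inverse of $D$; its values have $\hat h_0=0$.

On each half $|s|\le r$ of the neck, the preglued map is $u_{(r)}=\beta(3-4|s|/r)\,u$, in a normal chart centred at $u(q)$. Here $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Let $D_r$ be the linearization of $\mathcal S$ at $(\kappa_o,u_{(r)})$. Four more operators are used:
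\begin{itemize}
\item $B_r$ multiplies $h$ by a cutoff equal to $1$ for $|s|\le r/2$ and $0$ for $|s|\ge3r/2$, and keeps $\kappa$ and $\hat h_0$.
\item $\phi_r$ adds the two ends of $h$, and $\hat h_0$, to give a vector field on the glued surface.
\item $H_r$ splits a form on the glued surface into two pieces, using cutoffs which vary only on $r-1\le|s|\le r+1$.
\item $P_r$ reassembles two pieces with the same cutoffs, and $P_rH_r=\mathrm{Id}$.
\end{itemize}
The operators in Theorem \ref{LSthm} are
$$Q_r^*=Q^*_{(\kappa_o,b_{(r)})}=B_rQH_r\,(D_r\phi_rB_rQH_r)^{-1},\qquad I_r^*=B_r-Q_r^*D_r\phi_rB_r .$$

We now write a single letter $\zeta$ for an element of $\ker D$. The quantity to be estimated is $\xi_r^*(\zeta)=I_r^*\zeta+Q_r^*f$. The form $f$ is determined by requiring that $\xi=\phi_r\xi_r^*(\zeta)$, exponentiated from $(\kappa_o,u_{(r)})$, solve \eqref{eq}. Applying $D_r\phi_r$ gives $f=D_r\xi$.

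We use the following linear estimates from \cite[Lemmas 4.1, 4.4 and the proof of Lemma 4.5]{LS}. They are the only results of that paper needed here.
\begin{equation}\label{LSlin}
Q_r^*P_r:\mathcal L^{k-1}\to\mathcal W^k\quad\text{and}\quad \p_r(Q_r^*P_r):\mathcal L^{k-1}\to\mathcal W^{k-1}\quad\text{are bounded uniformly in }r.
\end{equation}

\subsection{Proof of Theorem \ref{LSthm}}

Write the solutions given by Theorem \ref{main} as vector fields $\xi(\zeta',r)$ along $u_{(r)}$, including the $K$-component. Write the nodal solutions as vector fields $\xi_\infty(\zeta')$ along $u$. After a local diffeomorphism of the parameter, we may assume that $\zeta'\in\ker D$ and
$$\xi_\infty=\zeta'+QD\xi_\infty .$$
On the ends, $D\xi_\infty$ and $\xi_\infty$ minus its limit are $O(e^{-|s|})$ together with all derivatives.

Call a family $F(\zeta',r)$ \emph{negligible} in a normed space if $F$, $\p_rF$ and $\p_{\zeta'}F$ are $O(e^{-(1-\alpha)r/2})$ in that space. A family which, with its derivatives, is supported in $|s|\ge r/2$ and is $O(e^{-|s|})$ is negligible in the weighted spaces. By \eqref{LSlin}, $Q_r^*P_r$ takes negligible families in $\mathcal L^{k-1}$ to negligible families in $\mathcal W^{k-1}$. For $\zeta'\in\ker D$, both $B_r\zeta'-\zeta'$ and $H_rD_r\phi_rB_r\zeta'$ are of the kind just described. Hence $I_r^*\zeta'-\zeta'$ is negligible in $\mathcal W^{k-1}$.

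Put $g=Q(H_rP_r-1)D\xi_\infty$, so that $\xi_\infty+g=\zeta'+QH_rP_rD\xi_\infty$. The definition of $Q_r^*$ gives $Q_r^*D_r\phi_rB_rQH_r=B_rQH_r$. Therefore
\begin{equation}\label{ident}
I_r^*\zeta'+Q_r^*D_r\,\xi(\zeta',r)=B_r(\xi_\infty+g)+Q_r^*P_r\,H_rD_r\big(\xi(\zeta',r)-\phi_rB_r(\xi_\infty+g)\big).
\end{equation}
We claim that the right side equals $\xi_\infty(\zeta')+\varrho(\zeta',r)$, with $\varrho$ negligible in $\mathcal W^{k-1}$. There are three contributions.

First, $B_r\xi_\infty-\xi_\infty$ is supported in $|s|\ge r/2$ and is $O(e^{-|s|})$ with its derivatives. So it is negligible.

Second, $Dg=(H_rP_r-1)D\xi_\infty$ is supported in $|s|\ge r-1$ and is $O(e^{-|s|})$ with all derivatives. So $g$ is negligible in $\mathcal W^k$. By elliptic regularity it is also negligible in the weighted $H^{k+1}$ norm on $|s|\ge r/4$. This extra derivative covers the one lost in differentiating the translation in $\phi_r$. Hence $B_rg$ and $H_rD_r\phi_rB_rg$ are negligible.

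Third, consider $\xi(\zeta',r)-\phi_rB_r\xi_\infty$ on either side, for $|s|\le r+1$. By Corollary \ref{decay}, integrated from $r$ to $\infty$, it is $O(re^{-2r})$ in $H^k(S)$ and $O((r+e^{|s|})e^{-2r})$ for $|s|\le r/2$. For $r/2\le|s|\le r+1$, both terms equal the limit of $\xi_\infty$ up to $O(e^{-|s|})$. These bounds also hold for the derivatives in $(s,t,r,\zeta')$. So $H_rD_r$ of this difference is negligible in $\mathcal L^{k-1}$. The claim follows.

For small $\zeta$ and large $r$, the solution constructed in \cite{LS} is close to $(\kappa_o,u)$. By Theorem \ref{main} it equals $\xi(\zeta',r)$ for some $\zeta'=\zeta'(\zeta,r)$. By \eqref{ident},
\begin{equation}\label{final}
\xi_r^*(\zeta)=I_r^*(\zeta-\zeta')+\xi_\infty(\zeta')+\varrho(\zeta',r).
\end{equation}
On $S$ the left side is $\xi(\zeta',r)$, which differs from $\xi_\infty(\zeta')$ by a negligible family. Apply a bounded linear map $K\times H^{k-1}(S)\to\R^{n_0}$ which is an isomorphism on $\ker D$. Since $I_r^*-\mathrm{Id}$ is negligible, we obtain $\zeta=\zeta'+\sigma(\zeta',r)$ with $\sigma$ negligible. Thus $\zeta'$ is differentiable in $r$, and both $\zeta'-\zeta$ and $\p_r\zeta'$ are $O(e^{-(1-\alpha)r/2})$. Differentiating \eqref{final} gives the upper bound.

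For optimality take $\zeta=0$. Then $\zeta'\to0$ and $\xi_r^*(0)\to0$ as $r\to\infty$. So a bound $O(e^{-\gamma r})$ for $\p_r\xi_r^*(0)$ gives the same bound for $\xi_r^*(0)$. Fix a small $\varepsilon>0$. On a branch with $du\neq0$ at the node, consider the annulus of length one at $|s|=(\frac12+\varepsilon)r$. There $|\p_tu|$ is comparable to $e^{-|s|}$. By Corollary \ref{decay} and the definition of $u_{(r)}$,
$$\p_tv=\p_tu+o(e^{-|s|}),\qquad \p_tu_{(r)}=\beta(1-4\varepsilon)\,\p_tu+o(e^{-|s|}).$$
Since $\beta(1-4\varepsilon)<1$ and $\xi\to0$ uniformly, it follows that $|\nabla_t\xi|\ge c_\varepsilon e^{-|s|}$ on this annulus. Both pieces of $\xi_r^*(0)$ carry weight at least $e^{\alpha|s|}$ there. Hence $\gamma\le(1-\alpha)(\frac12+\varepsilon)$. Let $\varepsilon\to0$. \qed

\section{Appendix}

We record three standard facts in the form used above, with a parameter $b$ in a ball of a Banach space.

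\subsection{Interior regularity}

\begin{lemma}\label{reg}
Let $\Omega'\Subset\Omega$ be discs. Let $j_b$ be complex structures on $\Omega$, close to the standard one and boundedly smooth in $b$ and the point. Let $b\mapsto w_b\in W^{1,2}\cap C^0(\Omega)$ be a boundedly smooth family of $(j_b,J)$-holomorphic maps into the chart, with small energy. Then $w$ is boundedly smooth in $b$ and the point of $\Omega'$, with bounds depending only on the given ones.

The same holds for a boundedly smooth family $z_b\in W^{1,2}\cap C^0(\Omega)$ of solutions of the linearized equation at $w_b$, if the right side is boundedly smooth in $b$ and the point.
\end{lemma}

\begin{proof}
The mean value inequality \cite[Lemma 4.3.1]{MS} and elliptic bootstrapping bound $w_b$ in every $C^l$ on smaller discs. The equation is given by a smooth map from $W^{1,2}\cap C^0$ to $L^2$, so we may differentiate it in $b$. The $n$-th derivative of $w_b$ or $z_b$ solves a linear elliptic equation with bounded smooth coefficients. Its right side is built from derivatives already estimated. Induction on $n$ and interior estimates bound all these derivatives in every $C^l$. Taylor's formula with integral remainder then gives smoothness in $b$ with values in $C^l$.
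\end{proof}

\subsection{Borel's lemma and flat remainders}

\begin{lemma}\label{borel}
Let $P_n(b;g)$, $n\geq0$, be homogeneous polynomials of degree $n$ in $g\in\R^N$, with coefficients boundedly smooth in $b$. There is a boundedly smooth function of $(b,g)$, supported in any given neighbourhood of $g=0$, whose Taylor series in $g$ is $\sum P_n$.
\end{lemma}

\begin{proof}
Take $\sum\varphi(g/\varepsilon_n)P_n(b;g)$, where $\varphi$ is a cutoff equal to $1$ near $0$. Choose $\varepsilon_n$ so small that all derivatives of order less than $n$ of the $n$-th term are bounded by $2^{-n}$.
\end{proof}

\begin{lemma}\label{flat}
Let $R(b,x,y)$ be smooth for $(x,y)$ in a bidisc with $0<|xy|<\frac14$. Suppose that $R=O(|xy|^N)$ for every $N$, and that each derivative of $R$ is bounded by some power of $|xy|^{-1}$. On any strictly smaller domain of the same form, the extension of $R$ by zero to $\{xy=0\}$ is boundedly smooth.
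\end{lemma}

\begin{proof}
Taylor's formula gives
$$\|dR\|\le 2\rho^{-1}\sup|R|+\rho\sup\|d^2R\|,$$
with suprema over the ball of radius $\rho$ about the point. Take $\rho=|xy|^N$ with $N\ge2$. For small $|xy|$, this ball lies in the domain, and $|xy|$ varies on it by a bounded factor. Since $N$ is arbitrary, $dR$ vanishes faster than any power of $|xy|$. By induction so does every derivative. Finally, $|xy|$ is at most a constant times the distance to $\{xy=0\}$, so the extension is smooth.
\end{proof}

\end{document}
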